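# Efficient estimation and prediction for all Gibbs partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the discount parameter α of a Gibbs partition with no assumption on its weights. For a partition of n items into k blocks, one explicit estimator satisfies a finite-sample Berry–Esseen bound of order (log m)²/√m, where m = k(1−k/n)². The bound is uniform in n, k, the weights, and α in a compact subset of (−∞,1). The estimator is efficient whenever m→∞, and consistent estimation is impossible when m is bounded. We also give one prediction rule with Kullback–Leibler risk O(1/n) uniformly over infinite Gibbs partitions, which is the minimax rate. Finally, we find the asymptotic error law of Koriyama's predictor under every infinite Gibbs partition with 0<α<1. His limit law is not universal.

## 1. Results

### 1.1 The problem and previous work

A *Gibbs law* of type $\alpha<1$ gives a partition of $[n]$ with block sizes $N_1,\dots,N_k$ the probability
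$$V_{n,k}\prod_{i=1}^k(1-\alpha)_{N_i-1},\qquad (x)_j=x(x+1)\cdots(x+j-1).$$
The weights $V_{n,k}\ge0$ are arbitrary, subject to normalization. Write $K_n$ for the number of blocks and $F_j$ for the number of blocks of size $j$. The conditional law $P_\alpha^{n,k}$ given $K_n=k$ does not depend on the weights, and is itself a Gibbs law.

An *infinite Gibbs partition* is a random partition of $\mathbb N$ whose restrictions $\Pi_n$ all have Gibbs laws of type $\alpha$. Its predictive vector $\mathbf p$ lists the probabilities that item $n+1$ starts a new block or joins block $i$:
$$p_0=q=\frac{V_{n+1,K_n+1}}{V_{n,K_n}},\qquad p_i=(1-q)\pi_\alpha(i),\qquad \pi_a(i)=\frac{N_i-a}{n-K_na}.$$

Koriyama [K] asks how to infer $\alpha$ and $\mathbf p$ when the weights are general and unknown. For $0<\alpha<1$, let $\tilde\alpha$ be the quasi-maximum likelihood estimator (QMLE), which maximizes $a^{K_n-1}\prod_i(1-a)_{N_i-1}$. He proves
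$$\sqrt{K_n\mathfrak i}\,(\tilde\alpha-\alpha)\Rightarrow N(0,1),\qquad \mathfrak i=\frac{\pi}{\alpha\sin\pi\alpha},\tag{1}$$
and limit laws for the predictor $\tilde{\mathbf p}=(K_n\tilde\alpha,N_1-\tilde\alpha,\dots,N_{K_n}-\tilde\alpha)/n$. He assumes that the weights are a fixed, compactly supported mixture over $\theta$ of Ewens–Pitman$(\alpha,\theta)$ weights. The other closest results are these.

- Koriyama, Matsuda and Komaki [KMK] treat fixed Ewens–Pitman laws. Their convergence is stable, so it transfers to laws absolutely continuous with respect to these.
- Favaro and Naulet [FN] and Franssen and van der Vaart [FV] treat samples from a fixed distribution with regularly varying frequencies.
- Ascolani, Beraha and Favaro [ABF] find that real data call for $\theta$ growing like $n^\beta$. They prove consistency of the Ewens–Pitman maximum likelihood estimator of $\alpha$ there, and leave rates open.
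- Given $K_n$, Mano [M] studies the likelihood algebraically. Maller and Shemehsavar [MS] prove a central limit theorem for finitely many $F_j$ when $k\asymp n^\alpha$.
- General conditional Berry–Esseen theorems such as [KLP] need the conditioning sum to be asymptotically Gaussian. This already fails when $k\asymp n^\alpha$.
- Arbel and Favaro [AF] approximate $\mathbf p$ for known $\alpha$ and a fixed smooth mixing density.

### 1.2 Estimation

Fix compact intervals $A_0\subset\operatorname{int}A$ and $A\subset(-\infty,1)$. Put
$$w_a(j)=\frac{(1-a)_{j-1}}{j!},\qquad W_a(r)=\sum_{j\ge1}w_a(j)r^j=\frac{1-(1-r)^a}{a},$$
with $W_0(r)=-\log(1-r)$. For $1<k<n$ define
$$\ell(a)=\max_{0<r<1}\Big\{\sum_i\log(1-a)_{N_i-1}+(n-1)\log r+(1-a)\log(1-r)-(k-1)\log W_a(r)\Big\}.\tag{2}$$
Let $\hat\alpha$ maximize $\ell$ on $A$, and let $J=\max(-\ell''(\hat\alpha),0)$. For $k\in\{1,n\}$ take any $\hat\alpha\in A$. This procedure fits Engen's extended negative binomial law [E] to the block sizes, with one block treated as size-biased. The effective sample size is
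$$m=k(1-k/n)^2.$$

**Theorem 1.** There is $C=C(A_0,A)$ such that for all $1<k<n$ and $\alpha\in A_0$,
$$\sup_x\Big|P^{n,k}_\alpha\big(\sqrt J(\hat\alpha-\alpha)\le x\big)-\Phi(x)\Big|\le\frac{C\log^2(2+m)}{\sqrt m},\qquad E_\alpha^{n,k}(\hat\alpha-\alpha)^2\le\frac Cm .$$

Thus the Wald interval $\hat\alpha\pm z/\sqrt J$ has a coverage error controlled by an observed quantity, under every Gibbs law. The weights may depend on $n$ and need not be consistent. The sign of $\alpha$ need not be known, so the interval also tests between the finite ($\alpha<0$), logarithmic ($\alpha=0$) and power-law ($\alpha>0$) types.

**Theorem 2.** Fix $\alpha\in A_0$, and let $(n,k)$ run through any sequence with $1<k<n$.

(a) *Efficiency.* If $m\to\infty$, there are deterministic $I\asymp m\min\{\log(en/k),1/|\alpha|\}^2$ such that $J/I\to1$ in probability and, for every bounded sequence $h$,
$$\log\frac{dP^{n,k}_{\alpha+h/\sqrt I}}{dP_\alpha^{n,k}}=h\sqrt I(\hat\alpha-\alpha)-\frac{h^2}2+o_P(1).$$
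So $\hat\alpha$ is efficient in the Hájek–Le Cam sense.

(b) *Impossibility.* If $m$ is bounded, then for any $a,a'\in(0,1)$ the total variation distance between $P_a^{n,k}$ and $P_{a'}^{n,k}$ stays bounded away from 1.

(c) *Exact range of the QMLE.* If $0<\alpha<1$, $k\to\infty$ and $k/n\to0$, then $I\sim k\mathfrak i$. Moreover, (1) holds under $P_\alpha^{n,k}$ if and only if
$$(\log n)^2\ll k\ll n^{2\alpha/(1+\alpha)}(\log n)^{-2(1-\alpha)/(1+\alpha)}.$$
In that case $\tilde\alpha-\hat\alpha=o_P(k^{-1/2})$.

Every infinite Gibbs partition with $0<\alpha<1$ has a *diversity* $S=\lim K_n/n^\alpha\in(0,\infty)$ almost surely. Hence (1) holds for all of them, which answers the question in [K].

In the model of [ABF], $K_n\asymp n^{\alpha+\beta(1-\alpha)}$. There (1) fails once $\beta\ge\alpha/(1+\alpha)$, while $\hat\alpha$ remains asymptotically normal and efficient.

### 1.3 Prediction

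Combine $\hat\alpha$ with a smoothed Good–Turing estimate:
$$\hat p_0=\hat q=\frac{F_1+1}{n+2},\qquad \hat p_i=(1-\hat q)\pi_{\hat\alpha}(i).$$

**Theorem 3.** For every $n$ and every infinite Gibbs partition of type $\alpha\in A_0$,
$$E\,\mathrm{KL}(\mathbf p\,\|\,\hat{\mathbf p})\le C(A_0,A)/n.$$

Now let $0<\alpha<1$. By [GP, Theorem 12], the infinite Gibbs partitions of type $\alpha$ are exactly the mixtures over $s>0$ of laws $P_{\alpha,s}$ under which $S=s$. Let $Z,\zeta$ be standard normal, with $Z,\zeta,S$ independent. Put
$$\eta_n=E\big[\zeta\,\big|\,2\sqrt{Sn^\alpha}-\zeta\big],\qquad \kappa=\frac1{\alpha\sqrt{\mathfrak i}},\qquad \mathcal H(\mathbf p',\mathbf p)=4n\sum_i\big(\sqrt{p_i'}-\sqrt{p_i}\big)^2 .$$

**Theorem 4.** (a) For every infinite Gibbs partition of type $\alpha\in(0,1)$, the Prokhorov distance between the laws of
$$\Big(\frac{2n}\alpha\mathrm{KL}(\tilde{\mathbf p}\|\mathbf p),\ n\sqrt{\mathfrak i/K_n}\;\mathrm{TV}(\tilde{\mathbf p},\mathbf p)\Big)$$
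and
$$\Big(Z^2-2\kappa Z\eta_n+\eta_n^2,\ \max\{|Z|,|\eta_n|/\kappa,|Z-\eta_n/\kappa|\}\Big)$$
tends to zero. One may replace $2n\,\mathrm{KL}$ by $\mathcal H$.

(b) If $S$ has a density, then $\eta_n\to0$ in probability, and the limits are $Z^2$ and $|Z|$ as in [K]. If $S$ is discrete, then $\eta_n\to\zeta$ in probability, and those limits fail.

(c) Fix $s>0$ and put $\tau=sn^\alpha$. For $h\in\mathbb R^2$ define $\alpha_h=\alpha+h_1/\sqrt{\tau\mathfrak i}$ and $s_hn^{\alpha_h}=\tau+h_2\sqrt\tau$. Every sequence of predictors $\check{\mathbf p}$ satisfies
$$\sup_{\text{finite }F\subset\mathbb R^2}\ \liminf_n\ \max_{h\in F}E_{\alpha_h,s_h}\mathcal H(\check{\mathbf p},\mathbf p)\ge2\alpha .$$
For each $h$, the limit law of $\mathcal H(\tilde{\mathbf p},\mathbf p)$ has mean exactly $2\alpha$.

Since $4n\,\mathrm{KL}\ge\mathcal H$, the rate in Theorem 3 is minimax whenever the interior of $A_0$ meets $(0,1)$.

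The main step is Proposition 8, a conditional Berry–Esseen bound that holds in all regimes at once. Its proof uses the blocks containing the first few items to smooth the constraint $\sum N_i=n$. We do not claim that the logarithmic factor is optimal.

## 2. A product reference model

In Sections 2–4 and 6, all constants, including those in $\lesssim$ and $\asymp$, depend only on $A_0$ and $A$. Theorem 1 is trivial for bounded $m$. So in Sections 2–4 we assume $m\ge m_0$ for a large constant $m_0$, and write $\lambda=\log m$.

### 2.1 Identities

Let $X$ have law $p(j)=w_a(j)r^j/W_a(r)$ and mean $\mu$, and let $X^*$ have law $jp(j)/\mu$. Let $\mathrm{NB}(\beta,r)$ have masses $(\beta)_jr^j(1-r)^\beta/j!$. Then $X^*-1\sim\mathrm{NB}(1-a,r)$.

Let $Q_a$ denote the law, and the expectation, of $k$ independent sizes, $k-1$ distributed as $X$ and one as $X^*$. The braces in (2) contain its log-likelihood, up to a constant. This is an exponential family in $\log r$. So the maximum is attained at the unique $r=r(a)$, smooth in $a$, for which
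$$(k-1)\mu+EX^*=n.\tag{3}$$
We always use this $r$. Write
$$T(f)=\sum_{i=1}^kf(N_i),\qquad H_a(j)=\sum_{i=1}^{j-1}\frac1{i-a},\qquad \dot H_a=\partial_aH_a .$$
Then $H_a(j)=\log j+O(1)$, $\dot H_a$ is bounded, and
$$U(a):=-\ell'(a)=T(H_a)-Q_aT(H_a).$$

Under $Q_a$, let $T^\perp(f)$ be the centered residual of $T(f)$ after linear regression on $\sum N_i$. Put
$$B_a(f,g)=Q_a[T^\perp(f)T^\perp(g)],\qquad I(a)=B_a(H_a,H_a).$$
By (3), the score of the path $a\mapsto Q_a$ is orthogonal to $\sum N_i$. It therefore equals $-T^\perp(H_a)$, and
$$\partial_aQ_aT(f)=-B_a(f,H_a),\qquad I'(a)=-Q_a[T^\perp(H_a)^3]+2B_a(H_a,\dot H_a).\tag{4}$$

### 2.2 One block

Fix $a\in A$ and set
$$L=\frac1{1-r},\quad \rho=\frac{r^2L^{-a}}{W_a(r)},\quad M=k\rho,\quad D=L\sqrt{1+M},\quad \sigma=1+\tfrac16\min\Big(\log L,\frac1{|a|}\Big).$$
Here $L$ is the scale of the large blocks, $M$ is roughly their number, and $\sigma$ is the scale of $\log X$. Since $w_a(j)\asymp j^{-1-a}$,
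$$p(j)\asymp\frac\rho L\Big(\frac jL\Big)^{-1-a}r^{j-2},\qquad P(X^*=j)\asymp\frac1L\Big(\frac jL\Big)^{-a}r^{j-1}.\tag{5}$$
In particular, $X^*/L$ and $\log(X^*/L)$ have bounded moments of each order. Also
$$p(j)\gtrsim\rho/L\quad\text{for }\lfloor L\rfloor\le j\le2\lfloor L\rfloor,\qquad \operatorname{Var}X\asymp\rho L^2.\tag{6}$$

*Dense case: $r\le1/2$.* Here $L\asymp\sigma\asymp1$ and $\rho\asymp r$. By (3), $n-k\asymp kr$. So $m\asymp kr^2$ and $M\gtrsim m$.

*Sparse case: $r>1/2$.* By monotonicity in $r$, (3) gives $n-k\gtrsim k$. So again $m\asymp kr^2$. Since $\mu=\rho L/r$, we have $n\asymp(1+M)L$.

In the sparse case put $j_0=1$ if $a\ge0$, and $j_0=Le^{-6(\sigma-1)}\ge1$ if $a<0$. Then $W_a(r)=\int_0^{\log L}e^{-at}dt\asymp\sigma j_0^{-a}$, so $p(j)\asymp(\sigma j)^{-1}(j/j_0)^{-a}r^j$. Consequently
$$p(j)\asymp\frac1{\sigma j}\ \text{ on }[j_0,j_0e^{6\sigma}],\qquad p(j)\lesssim\frac{e^{-c|\log(j/j_0)|/\sigma}}{\sigma j}\ \text{ for all }j.\tag{7}$$
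The first estimate holds because $|a|\sigma\lesssim1$ and the window ends at or below $e^6L$. For the second there are three cases.

- If $|a|\log L\le1$, the window is $[1,e^6L]$, and $r^j\le e^{-j/L}$ gives the decay beyond it.
- If $a\log L>1$, then $a\asymp1/\sigma$, and the power gives the decay.
- If $a\log L<-1$, then $|a|\asymp1/\sigma$. The power gives the decay below $j_0$, and the window again ends at $e^6L$.

In both the dense and the sparse case, $\bar H=(H_a-EH_a(X))/\sigma$ therefore satisfies $Ee^{c|\bar H(X)|}\lesssim1$. Put
$$\Lambda=1+|\log L-EH_a(X)|/\sigma .$$
Then $|\bar H(j)|\lesssim\Lambda+|\log(j/L)|$. Summing (5) gives, for fixed $\nu\ge1$ and $\nu'\ge0$,
$$E\big[(X-1)^\nu|\bar H(X)|^{\nu'}\big]\lesssim\rho L^\nu\Lambda^{\nu'}.\tag{8}$$
On the range in (6), $|\bar H|\ge\Lambda-C$. The exponential moment thus gives $\rho\lesssim e^{-c\Lambda}$. In the dense case $\Lambda\lesssim1$, and in the sparse case $k\asymp m$. Hence
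$$\text{either }\Lambda\le C\lambda,\quad\text{or }r>1/2\text{ and }M\Lambda^2\le1/m.\tag{9}$$

Let $b$ be the regression slope of $T(\bar H)$ on $\sum N_i$ under $Q_a$. Put
$$y(j)=\bar H(j)-b(j-\mu),\qquad Y=y(X),\qquad Y^*=y(X^*),\qquad \bar X=X-\mu .$$
Then $EY=0$ and $T^\perp(H_a)=\sigma(T(y)-EY^*)$.

**Lemma 5.** We have $|b|\lesssim\min(\Lambda,\lambda)/L$ and $|EY^*|\lesssim\Lambda$. For $\nu=2,3,4$,
$$E|Y|^\nu\lesssim r^2,\qquad E|Y^*-EY^*|^\nu\lesssim\lambda^\nu .$$
Moreover, $k|E\bar XY|\lesssim\lambda L$ and $kE[\bar X^2|Y|]\lesssim\lambda D^2$.

*Proof.* The variance of $\sum N_i$ is $\asymp(1+M)L^2$. By (8), its covariance with $T(\bar H)$ is $O((M\Lambda+1)L)$. With (9), this bounds $b$. The bounds on $Y^*$ then follow from (5).

In the sparse case, $E|Y|^\nu\lesssim1+\rho\Lambda^\nu\lesssim1$. In the dense case, subtract from $\bar H$ its secant through $j=1,2$. This leaves $y$ unchanged and produces a function $f$ with $|f(j)|\lesssim j1_{j\ge3}$. By (5), $E|f(X)|^\nu\lesssim r^2$, and the regression slope of $T(f)$ is $O(kr^2/(kr))=O(r)$. So $E|Y|^\nu\lesssim r^2$.

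Orthogonality gives $(k-1)E\bar XY=-\operatorname{Cov}(X^*,Y^*)=O(\lambda L)$. Finally, (8) gives $kE[\bar X^2|Y|]\lesssim M\Lambda L^2$, which is $O(\lambda D^2)$ by (9). ∎

**Lemma 6.** Let $\phi(t,u)=Ee^{it\bar X+iuY}$. For $|t|\le\pi$ and $|u|\le c$,
$$1-|\phi(t,u)|\gtrsim r^2u^2+\rho\min(L^2t^2,1).$$
Also $\min_\beta\operatorname{Var}(H_a(X)-\beta X)\gtrsim r^2\sigma^2$.

*Proof.* Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$, and put $\varepsilon(j)=\|t(j-\mu)+uy(j)-\arg\phi(t,u)\|$. Then
$$1-|\phi|=E[1-\cos\varepsilon(X)]\gtrsim E\varepsilon(X)^2.$$
If $i'-i=j'-j$, the linear terms cancel, and
$$\|u\Omega/\sigma\|\le\varepsilon(i)+\varepsilon(i')+\varepsilon(j)+\varepsilon(j'),\qquad \Omega=H_a(i')-H_a(i)-H_a(j')+H_a(j).$$

In the dense case take $(i,i',j,j')=(1,2,2,3)$. Then $\Omega\asymp\sigma$, and each of these points has mass $\gtrsim r^2$.

In the sparse case draw $i,i',j$ independently from $p$ conditioned on $[j_0e^{\nu\sigma},j_0e^{(\nu+1)\sigma})$, with $\nu=0,2,4$ respectively. Put $j'=j+i'-i\in[j,2j]$. By (7), each of the four points has law at most $Cp$. Since $j-i\ge i'$,
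$$\Omega=\sum_{x=i}^{i'-1}\Big(\frac1{x-a}-\frac1{x+j-i-a}\Big)\asymp\sum_{x=i}^{i'-1}\frac1x\asymp\sigma .$$

In both cases $E\varepsilon(X)^2\gtrsim r^2u^2$ for $|u|\le c$. The same argument with absolute values in place of $\|\cdot\|$ proves the variance bound.

Finally, for a suitable constant $\vartheta$,
$$E\|tX-\vartheta\|^2\le2E\varepsilon(X)^2+2u^2EY^2\lesssim E\varepsilon(X)^2 .$$
By (6), with $N=\lfloor L\rfloor+1\ge2$, the left side is at least a constant times
$$\rho\Big(1-\Big|\frac{\sin(Nt/2)}{N\sin(t/2)}\Big|\Big)\gtrsim\rho\min(L^2t^2,1).\qquad∎$$

**Lemma 7.** For $a,a'\in A$:

1. $I(a)=\sigma^2(kEY^2+O(\lambda^2))\asymp m\sigma^2$.
2. $|B_a(\dot H_{a'},H_a)|\lesssim\sqrt{mI(a)}$.
3. $|\partial_aI(a)^{-1/2}|\lesssim m^{-1/2}$.
4. $B_a(H_{a'},H_a)\gtrsim I(a)$.

*Proof.* Part 1 follows from Lemmas 5 and 6.

For part 2, $B_a(\dot H_{a'},\dot H_{a'})\lesssim kr^2$ because $\dot H_{a'}$ is bounded; in the dense case, first subtract its secant through $1,2$. Now apply Cauchy–Schwarz.

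By (4) and Lemma 5, $|I'|\lesssim m\sigma^3\asymp I^{3/2}/\sqrt m$. This is part 3.

For part 4, let $B^0(f,g)$ be the covariance of the residuals of $f(X)$ and $g(X)$ after regression on $X$. We have
$$B_a(f,f)=\min_\beta\big\{(k-1)\operatorname{Var}(f(X)-\beta X)+\operatorname{Var}(f(X^*)-\beta X^*)\big\},$$
so $B'=B_a-(k-1)B^0$ is positive semidefinite. For $f=H_{a'}=H_a+O(1)$, the slope $\beta_0$ of $f(X)$ on $X$ is $O(\sigma\Lambda/L)$ by (8). Trying $\beta=\beta_0$ and $\beta=0$ gives
$$B'(f,f)\lesssim\sigma^2\min(\Lambda^2,1+M\Lambda^2)\lesssim\sigma^2\lambda^2.$$
Hence $|B'(H_{a'},H_a)|\lesssim\sigma^2\lambda^2$.

The residual of $H_a(X)$ is strictly concave and orthogonal to affine functions. So its sign pattern is $-,+,-$. If $g$ is concave, subtracting its secant through the two sign changes gives a function with the same weak sign pattern. Thus $B^0(g,H_a)\ge0$.

The second differences of $H_{a'}$ and $H_a$ are comparable, so $g=H_{a'}-cH_a$ is concave for small $c$. Therefore $B^0(H_{a'},H_a)\ge cB^0(H_a,H_a)\gtrsim r^2\sigma^2$. Since $\lambda^2/m$ is small, part 4 follows. ∎

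## 3. The conditional Berry–Esseen bound

Take $a=\alpha\in A$. Write $\mathbf P,\mathbf E$ for $P_\alpha^{n,k}$ and its expectation, and put
$$I=I(\alpha),\qquad \Delta(f)=T(f)-Q_\alpha T(f),\qquad G=\sup_{a\in A}|\Delta(\dot H_a)|.$$
Under $\mathbf P$, $\Delta$ vanishes on affine functions, by (3).

**Proposition 8.**
$$\sup_x|\mathbf P(U(\alpha)\le x\sqrt I)-\Phi(x)|\lesssim\frac{\lambda^2}{\sqrt m},\qquad \mathbf E\min\Big(\frac{U(\alpha)^2}I,m\Big)\lesssim1,\qquad \mathbf Ee^{cG/\sqrt m}\lesssim1.$$
Also $\mathbf E|\Delta(1_{\{1\}})|\lesssim\sqrt m$.

*Proof.* **Step 1: special blocks.** Fix an integer $d\ge4$ with $d(1-a)\ge4$ on $A$. Call a block *special* if it meets $[d]$. Condition on the restriction $\Pi_d$, with block sizes $d_1,\dots,d_l$. Put $k'=k-l$ and $\beta=d-l\alpha\in[4,C]$.

Let $N'_1,\dots,N'_{k'}$ be the other block sizes, in random order. Let $R$ be the number of items beyond $[d]$ in special blocks. Adding $e_h$ items to special block $h$, and forming other blocks of sizes $x_i$, has total weight
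$$\frac{(n-d)!}{k'!}\prod_h(1-\alpha)_{d_h-1}\frac{(d_h-\alpha)_{e_h}}{e_h!}\prod_iw_\alpha(x_i).$$
This conditional Gibbs structure appears in [LPW]. Sum over the $e_h$ by Vandermonde's identity. We find that $(R,N'_1,\dots,N'_{k'})$ has the law of independent variables $R\sim\mathrm{NB}(\beta,r)$ and $X_i\sim p$, conditioned on
$$\mathcal E=\{R+X_1+\dots+X_{k'}=n-d\}.$$
The same calculation shows that, up to bounded factors, the probability of a given $\Pi_d$ is proportional to
$$(M/r^2)^l\,P(\mathcal E).\tag{10}$$

**Step 2: $P(\mathcal E)\asymp1/D$.** For $|t|\le\pi$, the characteristic function $\chi$ of $R$ satisfies
$$|\chi(t)|=(1+2rL^2(1-\cos t))^{-\beta/2}\lesssim(1+L|t|)^{-4}.$$
Apply Lemma 6, separately for $L|t|\le1$ and $L|t|>1$. For $j\ge k/3$ and $|u|\le c$ we get
$$|\chi(t)|\,\max\{|\phi(t,u)|,|\phi(t,0)\phi(0,u)|\}^j\lesssim(1+D|t|)^{-4}e^{-cmu^2}.\tag{11}$$
Fourier inversion gives
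$$\sup_xP(R+X_1+\dots+X_j=x)\lesssim1/D\qquad(j\ge k/3).\tag{12}$$

For the lower bound, first take any sequence of parameters with $M\to\infty$. Put $v=k'\operatorname{Var}X\asymp D^2$. Both $ER$ and $n-d-k'\mu$ are $O(L)=o(\sqrt v)$. By (8), the Lyapunov ratio $k'E|\bar X|^3/v^{3/2}$ is $O(M^{-1/2})$. Fourier inversion, with (11) for dominated convergence, gives $\sqrt v\,P(\mathcal E)\to(2\pi)^{-1/2}$. So the lower bound holds whenever $M$ exceeds some constant $M_0$.

If $M\le M_0$ and $m_0$ is large, we are in the sparse case, and $D\asymp L\asymp n$. By (3) and (5),
$$P(X>\delta n)\le\frac1{\delta(k-1)},\qquad k'E[X;X\le\delta n]\le nP(X^*\le\delta n)\lesssim n\delta^{1-\alpha}.$$
Fix $\delta$ small. With probability $\gtrsim1$, all $X_i\le\delta n$. Given this, Markov's inequality gives $\sum X_i\le n/2$ with probability at least $1/2$. Since $P(R=j)\asymp1/n$ for $n/4\le j\le n$, the lower bound follows.

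We record three consequences. The first two hold given $\Pi_d$.

- **(A)** Split the $N_i'$ into two halves. By (12), the law of each half is at most $C$ times the i.i.d. law.
- **(B)** $\mathbf E(1+\frac1{2L})^R\lesssim1$. Indeed, this tilt replaces $r$ in the law of $R$ by $\tilde r=r(1+\frac1{2L})$. Since $(1-\tilde r)^{-1}\in[L,2L]$, the tilt costs a bounded factor, and (12) still holds.
- **(C)** In the second alternative of (9), $\mathbf P(l\ge2)\lesssim M\le1/m$, by (10).

**Step 3: the other blocks.** Put $\Sigma=\sum_{i\le k'}y(N_i')$. The classical Fourier formula for conditional characteristic functions, due to Bartlett, gives
$$\big|\mathbf E[e^{iu\Sigma}\mid\Pi_d]-\phi(0,u)^{k'}\big|\le\frac1{2\pi P(\mathcal E)}\int_{-\pi}^\pi|\chi(t)|\,\big|\phi(t,u)^{k'}-\phi(t,0)^{k'}\phi(0,u)^{k'}\big|\,dt .$$
With the bilinear covariance,
$$\phi(t,u)-\phi(t,0)\phi(0,u)=iuE[Ye^{it\bar X}]+\operatorname{Cov}(e^{it\bar X}-1,\ e^{iuY}-1-iuY).$$
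By Lemma 5, $k$ times the modulus of this difference is at most
$$k|u|\big(|t||E\bar XY|+t^2E[\bar X^2|Y|]\big)+k|t|u^2\sqrt{E\bar X^2\,EY^4}\ \lesssim\ (1+D|t|)^2(\lambda|u|+\sqrt m\,u^2).$$
Use $|z^{j}-z'^{j}|\le j|z-z'|\max(|z|,|z'|)^{j-1}$, together with (11) and $P(\mathcal E)\gtrsim1/D$. Taylor's theorem and Lemma 6 also give
$$|\phi(0,u)^{k'}-e^{-k'EY^2u^2/2}|\lesssim m|u|^3e^{-cmu^2}.$$
Altogether, for $|u|\le c$,
$$\big|\mathbf E[e^{iu\Sigma}\mid\Pi_d]-e^{-k'EY^2u^2/2}\big|\lesssim(\lambda|u|+\sqrt m\,u^2+m|u|^3)e^{-cmu^2}.$$
By Esseen's smoothing inequality and Lemma 7(1), the Kolmogorov distance from $\sigma\Sigma/\sqrt I$ to $N(0,1)$ is $O(\lambda/\sqrt m)$. By (A), $\mathbf E\Sigma^2\lesssim m$.

**Step 4: the special blocks contribute little.** We have $U(\alpha)/\sigma=\Sigma+\Xi$, where
$$\Xi=\sum_{N\text{ special}}(y(N)-EY^*)+(l-1)EY^*.$$
By (B), all special sizes are at most $C\lambda L$, except with probability $O(1/m)$.

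By exchangeability, the block of a given item has size at most $x$ with probability at most $kx/n$. So in the sparse case all special sizes exceed $L/m^2$, except with probability $O(1/m)$. In the dense case this is automatic.

For sizes in this range, $|y(N)-EY^*|\lesssim\lambda^2$ by Lemma 5. By (9) and (C), $(l-1)|EY^*|\lesssim\lambda$ except with probability $O(1/m)$. Thus $\mathbf P(|\Xi|>C\lambda^2)\lesssim1/m$. Together with Step 3, this proves the first two claims.

**Step 5: the bound on $G$.** Write $\dot H_a=\sum_{i\ge1}(i-a)^{-2}f_i$ with $f_i(j)=1_{j>i}$. Then $G\lesssim\sum_ii^{-2}|\Delta(f_i)|$. In the dense case replace $f_1$ by $-(j-2)_+$, which differs from it by an affine function.

Each $f=f_i$ now satisfies $E[f(X)^2e^{c|f(X)|}]\lesssim r^2$. So $Ee^{u(f(X)-Ef(X))}\le e^{Cr^2u^2}$ for $|u|\le c$. The special blocks contribute $O(1+R/L)$ to $\Delta(f)$. By (A), (B) and Hölder's inequality,
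$$\mathbf Ee^{c|\Delta(f_i)|/\sqrt m}\lesssim1$$
uniformly in $i$. Jensen's inequality gives the third claim, and $i=1$ gives the fourth. ∎

## 4. Proof of Theorem 1

By (4),
$$U(a)=U(\alpha)+\int_\alpha^a\Delta(\dot H_x)\,dx+\int_\alpha^aB_x(H_a,H_x)\,dx.$$
Let $c_1$ be a small constant. By Proposition 8, except with probability $O(1/m)$,
$$G\le C\lambda\sqrt m\qquad\text{and}\qquad |U(\alpha)|\le c_1\sqrt{mI}.$$
Work on this event. Since $I(x)\gtrsim m$, Lemma 7(4) gives, for all $a\in A$,
$$\operatorname{sgn}(a-\alpha)\,(U(a)-U(\alpha))\gtrsim\Big|\int_\alpha^aI(x)\,dx\Big|.$$
By Lemma 7(3), $I(x)\asymp I$ for $|x-\alpha|\le c\sqrt{m/I}$, and this interval lies inside $A$. So $U(a)$ has the sign of $a-\alpha$ whenever $|a-\alpha|>C|U(\alpha)|/I$. Hence $\hat\alpha$ is an interior zero of $U$, and
$$|\hat\alpha-\alpha|\lesssim|U(\alpha)|/I .$$
As $A$ is bounded, Proposition 8 gives $\mathbf E(\hat\alpha-\alpha)^2\lesssim1/m$.

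Outside a further event of probability $O(\lambda^2/\sqrt m)$, we have $|U(\alpha)|\le\sqrt{\lambda I}$. For $a$ between $\alpha$ and $\hat\alpha$, Lemma 7(2,3) then gives
$$U'(a)=I(a)+\Delta(\dot H_a)+\int_\alpha^aB_x(\dot H_a,H_x)\,dx=I\big(1+O(\lambda/\sqrt m)\big).$$
Therefore
$$J=I\big(1+O(\lambda/\sqrt m)\big),\qquad \sqrt J(\hat\alpha-\alpha)=-U(\alpha)/\sqrt I+O(\lambda^{3/2}/\sqrt m).\tag{13}$$
Proposition 8 completes the proof. ∎

## 5. Proof of Theorem 2

**(a)** In the sparse case, (3) gives $L^{1-\max(\alpha,0)}/\log L\lesssim\mu\le n/k\lesssim L$. So $\log(eL)\asymp\log(en/k)$, which also holds in the dense case. Lemma 7(1) now gives the order of $I$, and (13) gives $J/I\to1$.

We may assume that $h$ converges. Put $\delta=h/\sqrt I$ and $\alpha'=\alpha+\delta$. The log-likelihood ratio $\mathcal L$ equals a constant minus $\int_\alpha^{\alpha'}T(H_a)\,da$. Center this integral first under $Q_\alpha$ and then under $Q_{\alpha'}$. With $G'$ the analogue of $G$ at $\alpha'$,
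$$\mathcal L=\gamma-\delta U(\alpha)+O(\delta^2G)=\gamma'-\delta U(\alpha')+O(\delta^2G').$$
Here $\gamma$ and $\gamma'$ are deterministic. By (4) and Lemma 7,
$$\gamma'-\gamma=\int_\alpha^{\alpha'}\!\!\int_\alpha^{\alpha'}B_x(H_a,H_x)\,dx\,da=h^2+o(1).$$
By Proposition 8, $\mathcal L-\gamma$ under $\alpha$ and $\mathcal L-\gamma'$ under $\alpha'$ are both asymptotically $N(0,h^2)$. Apply Fatou's lemma to $E_\alpha e^{\mathcal L}=1$ and $E_{\alpha'}e^{-\mathcal L}=1$. This gives $\gamma\le-h^2/2+o(1)$ and $\gamma'\ge h^2/2+o(1)$. So $\gamma=-h^2/2+o(1)$, and (13) finishes the proof.

**(b)** Along a subsequence, either $k$ is constant, or $k\to\infty$ and $\nu=n-k=O(\sqrt n)$. In each case we exhibit one multiset of block sizes whose probability is bounded below for each fixed $a\in(0,1)$. This suffices, because the partition is uniform given its block sizes.

Suppose $k$ is constant. The sizes in random order are i.i.d. with the Sibuya law $aw_a(j)\asymp j^{-1-a}$, conditioned to sum to $n$. The conditioning event has probability at most $k\max_{j\ge n/k}aw_a(j)\lesssim n^{-1-a}$. So $(n-k+1,1,\dots,1)$ has conditional probability $\gtrsim1$.

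In the second case, build the partition item by item. Exactly $\nu$ items join an existing block. If item $i+1$ does so, its total weight factor is $i-aK_i\le(1-a)i+\nu$. So the total weight of all partitions is at most
$$\big((1-a)n^2/2+n\nu\big)^\nu/\nu!.$$
Partitions into singletons and pairs have total weight at least $((1-a)(n-2\nu)^2/2)^\nu/\nu!$. The ratio is $(1-O(\nu/n))^\nu\gtrsim1$.

**(c)** For a Sibuya variable $X$, the Fisher information identities of [K, KMK] read
$$\mathfrak i=\operatorname{Var}H_\alpha(X)=\alpha^{-2}+E\dot H_\alpha(X)=\alpha^{-2}+\alpha^{-1}E(X-\alpha)^{-1}.\tag{14}$$
In the present regime, $L\to\infty$, $\sigma\asymp1$ and $\rho\asymp L^{-\alpha}$. The law $p$ converges to the Sibuya law and is dominated by a multiple of it. Also $b^2\operatorname{Var}X\lesssim\rho\Lambda^2\to0$. Hence $I\sim k\mathfrak i$.

The QMLE is the zero of the increasing function $\tilde U(a)=T(H_a)-(k-1)/a$. By (14) and the bound on $G$, $\tilde U'(a)=k(\mathfrak i+o_P(1))$ uniformly on shrinking neighbourhoods of $\alpha$.

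Differentiating the normalizing constants in $a$ gives
$$EH_\alpha(X)=\frac1\alpha-\frac{\log L}{L^\alpha-1},\qquad EH_\alpha(X^*)=\log L.$$
Thus
$$\tilde U(\alpha)=U(\alpha)+\epsilon\sqrt k,\qquad \epsilon=\frac{\log L}{\sqrt k}\Big(1-\frac{k-1}{L^\alpha-1}\Big).$$
If $\epsilon\to0$, then $\tilde\alpha-\hat\alpha=o_P(k^{-1/2})$ by (13), and (1) holds. Conversely, (1) forces $\mathbf P(\tilde U(\alpha)\ge0)\to1/2$, and hence $\epsilon\to0$.

From $n\asymp L+kL^{1-\alpha}$ we get $L\asymp\min\{n,(n/k)^{1/(1-\alpha)}\}$. Along subsequences there are three cases.

- If $k/n^\alpha\to0$, then $\epsilon\sim\log n/\sqrt k$.
- If $k\asymp n^\alpha$, then $\epsilon\to0$.
- If $k/n^\alpha\to\infty$, then $|\epsilon|\asymp\sqrt k\,(k/n)^{\alpha/(1-\alpha)}\log(n/k)$.

So $\epsilon\to0$ exactly in the stated range. ∎

## 6. Proof of Theorem 3

By the chain rule and $\mathrm{KL}\le\chi^2$,
$$\mathrm{KL}(\mathbf p\|\hat{\mathbf p})\le\frac{(q-\hat q)^2}{\hat q(1-\hat q)}+(1-q)\,\mathrm{KL}(\pi_\alpha\|\pi_{\hat\alpha}).\tag{15}$$

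**The new block.** Use Kingman's representation, and let $\mathcal M$ be the total frequency outside the blocks meeting $[n]$. Then $q=E[\mathcal M\mid\Pi_n]$. Given the frequencies and the first $n$ draws, items $n+1$ and $n+2$ are independently unseen with probability $\mathcal M$. We claim
$$E\frac{(\mathcal M-\hat q)^2}{\hat q(1-\hat q)}=E\Big[\frac{\mathcal M^2}{\hat q}+\frac{(1-\mathcal M)^2}{1-\hat q}\Big]-1\lesssim\frac1n.\tag{16}$$

Let $F_j'$ be the block counts of $\Pi_{n+2}$, and put $\bar F=n+2-F_1'$. Given the block sizes, the last two items are a uniform ordered pair.

- They are both unseen in two ways. They may be two singletons: there are $F_1'(F_1'-1)$ such pairs, and then $F_1+1=F_1'-1$. Or they may form a block: there are $2F_2'$ such pairs, and then $F_1=F_1'$.
- They are both seen for at most $\bar F(\bar F-1)$ pairs. Then $F_1\le F_1'+2$, so $n+1-F_1\ge\max(\bar F-3,1)$.

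We have $\bar F(\bar F-1)/\max(\bar F-3,1)\le\bar F+8$. So the left side of (16) is at most
$$\frac1{n+1}E\Big[F_1'+\frac{2F_2'}{F_1'+1}+\bar F+8\Big]-1=\frac{9+2E[F_2'/(F_1'+1)]}{n+1}.$$

Condition on $K_{n+2}=k$. If $k=1$, then $F_2'=0$. Otherwise list the sizes in random order, so that their law is proportional to $\prod w_\alpha(N_i)$. The injection $(2,j,\dots)\mapsto(1,j+1,\dots)$ adds at most one singleton. It divides the probability by $\frac{(1-\alpha)(j+1)}{2(j-\alpha)}\lesssim1$. Therefore
$$E\frac{F_2'}{F_1'+1}=kE\frac{1_{N_1=2}}{F_1'+1}\lesssim kE\frac{1_{N_1=1}}{F_1'}\le1.$$
This proves (16). By Jensen's inequality, the first term of (15) has mean $O(1/n)$.

**The old blocks.** The second term vanishes if $K_n\in\{1,n\}$. For $K_n=k$ strictly between these,
$$\pi_a(i)=\gamma_a\frac1k+(1-\gamma_a)\frac{N_i-1}{n-k},\qquad \gamma_a=\frac{k(1-a)}{n-ka}.$$
Both $\gamma_a(1-\gamma_a)$ and $|\partial_a\gamma_a|$ are $\asymp k(n-k)/n^2$. By data processing,
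$$\mathrm{KL}(\pi_\alpha\|\pi_{\hat\alpha})\le\frac{(\gamma_\alpha-\gamma_{\hat\alpha})^2}{\gamma_{\hat\alpha}(1-\gamma_{\hat\alpha})}\lesssim\frac{k(n-k)}{n^2}(\hat\alpha-\alpha)^2.$$
By Theorem 1, its mean given $K_n=k$ is $O(1/(n+1-k))$.

Finally, $q$ is a function of $K_n$, and at most $2(n+1-K_{n+1})$ items of $\Pi_{n+1}$ lie in non-singleton blocks. By exchangeability,
$$E\frac{1-q}{n+1-K_n}=E\frac{1\{n+1\text{ is not a singleton of }\Pi_{n+1}\}}{n+1-K_{n+1}}\le\frac2{n+1}.\qquad∎$$

## 7. Proof of Theorem 4

We use these standard facts [P, Chapters 3–4; GP]. Let $P^0$ be the Ewens–Pitman$(\alpha,0)$ law, with weights $\alpha^{k-1}\Gamma(k)/\Gamma(n)$.

- Under $P^0$, $S^{-1/\alpha}$ has the positive stable density $f_\alpha$, with Laplace transform $e^{-t^\alpha}$.
- $P_{\alpha,s}$ is $P^0$ conditioned on $S=s$, and its weights are continuous in $s$.
- For $z>-1$, the Ewens–Pitman$(\alpha,\alpha z)$ law has density $S^z\Gamma(1+\alpha z)/\Gamma(1+z)$ with respect to $P^0$.
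- Under every infinite Gibbs partition of type $\alpha$, $F_j/K_n\to\alpha w_\alpha(j)$ almost surely.

### 7.1 Fixed diversity

Write $q_s(k)$ for the value of $q$ under $P_{\alpha,s}$ when $K_n=k$. Let $\varphi$ be the standard normal density.

**Lemma 9.** Let $n\to\infty$, with $(\alpha,s)$ converging in $(0,1)\times(0,\infty)$ and $x=\sqrt k\log(sn^\alpha/k)$ bounded. Then
$$P_{\alpha,s}(K_n=k)\sim\frac{\varphi(x)}{\sqrt k},\qquad q_s(k)=\frac{\alpha k}n\Big(1+\frac{x+o(1)}{\sqrt k}\Big).$$

*Proof.* Let $g_{n,k}$ be the density of $\log S$ under $P^0$ given $K_n=k$, evaluated at $\log s$. By Bayes' formula,
$$P_{\alpha,s}(K_n=k)=P^0(K_n=k)\frac{g_{n,k}}{g_{1,1}},\qquad q_s(k)=\frac{\alpha k}n\,\frac{g_{n+1,k+1}}{g_{n,k}}.$$
Taking the ratio of the Ewens–Pitman weights in the third fact, and continuing analytically, gives the characteristic function
$$\psi_{n,k}(u)=E^0[S^{iu}\mid K_n=k]=\frac{\Gamma(k+iu)\Gamma(n)}{\Gamma(k)\Gamma(n+i\alpha u)}.$$
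By the product formula for $|\Gamma|$, $|\psi_{n,k}(u)|^2\le\prod_{j=k}^{n-1}(1+u^2/j^2)^{-1}$. Hence $|\psi_{n,k}(v\sqrt k)|\le(1+v^2/16)^{-2}$ when $n\ge2k\ge8$. By Stirling's formula, for fixed $v$,
$$s^{-iv\sqrt k}\psi_{n,k}(v\sqrt k)=e^{-ivx-v^2/2}+o(1).$$
Also $\psi_{n+1,k+1}(u)/\psi_{n,k}(u)=(1+iu/k)/(1+i\alpha u/n)$. At $u=v\sqrt k$, this ratio minus one equals $(iv+o(1))/\sqrt k$, and has modulus at most $|v|/\sqrt k$. Fourier inversion and dominated convergence give
$$g_{n,k}=\sqrt k(\varphi(x)+o(1)),\qquad g_{n+1,k+1}-g_{n,k}=x\varphi(x)+o(1).$$

It remains to show that $P^0(K_n=k)\sim g_{1,1}/k$. This is Pitman's local limit theorem, whose proof allows $\alpha$ to vary. Indeed,
$$P^0(K_n=k)=\frac n{\alpha k}\cdot\frac1{2\pi}\int_{-\pi}^\pi e^{-int}\big(1-(1-e^{it})^\alpha\big)^k\,dt .$$
The integrand is bounded by $e^{-ck|t|^\alpha}$. After rescaling $t$ by $k^{-1/\alpha}$, dominated convergence gives $kP^0(K_n=k)\sim s^{-1/\alpha}f_\alpha(s^{-1/\alpha})/\alpha=g_{1,1}$. ∎

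### 7.2 Arbitrary diversity

Write $K=K_n$, and put
$$\xi_n=\frac{nq_S(K)-\alpha K}{\alpha\sqrt K},\qquad \hat\eta_n=\frac{nq-\alpha K}{\alpha\sqrt K}=E[\xi_n\mid K].$$
Let $\upsilon$ be an independent uniform variable on $(0,1)$. Set $O_n=2\sqrt{K+\upsilon}$ and $\zeta_n=2\sqrt{Sn^\alpha}-O_n$. Apply Lemma 9 and Scheffé's lemma for each $s$, and integrate over $s$. This gives
$$(S,\zeta_n)\to(S,\zeta)\ \text{ in total variation},\qquad \xi_n=\zeta_n+o_P(1).\tag{17}$$

To pass to conditional expectations we need uniform integrability. Let $\mathcal G_n=\{\epsilon\le K/n^\alpha\le1/\epsilon\}$. Given $K$, the partition $\Pi_n$ is independent of $S$, so
$$\alpha\sqrt K\,\xi_n=E[n(\mathcal M-\hat q)\mid K,S]+\big(E[n\hat q\mid K]-\alpha K\big).$$
Since $\hat q\le2K/n$, (16) gives $E[n^2(\mathcal M-\hat q)^2/K]\lesssim1$. On $\mathcal G_n$ we have $L\asymp n$ and $p(1)=\alpha+O(n^{-\alpha})$. The last claim of Proposition 8 then shows that the second term is $O(\sqrt K)$. So $\xi_n1_{\mathcal G_n}$ is bounded in $L^2$.

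Let $[\cdot]_t$ denote clipping to $[-t,t]$. Let $e_n$ and $e_{n,t}$ be the regression functions of $\zeta$ and $[\zeta]_t$ on $2\sqrt{Sn^\alpha}-\zeta$. By (17),
$$\sup_{|g|\le1}\big|E\,g(O_n)\big([\xi_n]_t-e_{n,t}(O_n)\big)\big|\to0.$$
Hence $E[[\xi_n]_t\mid O_n]-e_{n,t}(O_n)\to0$ in $L^1$. Clipping changes $\zeta$ and $\xi_n1_{\mathcal G_n}$ by $O(1/t)$ in $L^1$. Letting $t\to\infty$ and then $\epsilon\to0$ gives $\hat\eta_n=e_n(O_n)+o_P(1)$.

So the laws of $\hat\eta_n$ and $\eta_n$ merge. They are tight, since $E\eta_n^2\le1$. By Theorem 2(c), $Z_n=\sqrt{K\mathfrak i}(\tilde\alpha-\alpha)$ is asymptotically standard normal given $K$. Since $\hat\eta_n$ is a function of $K$, the laws of $(Z_n,\hat\eta_n)$ and $(Z,\eta_n)$ merge as well.

### 7.3 The losses

Put $\mathbf p^\circ=(\alpha K,N_1-\alpha,\dots,N_K-\alpha)/n$. Let $\delta_0$ be the unit mass on the new block, and $\mathbf u$ the uniform law on the old blocks. Define
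$$\mathbf v_1=\frac{\alpha\kappa\sqrt K}n(\delta_0-\mathbf u),\qquad \mathbf v_2=\frac{\alpha\sqrt K}n(\delta_0-\pi_\alpha).$$
Direct substitution gives the exact identities
$$\tilde{\mathbf p}=\mathbf p^\circ+Z_n\mathbf v_1,\qquad \mathbf p=\mathbf p^\circ+\hat\eta_n\mathbf v_2.\tag{18}$$
Use the inner product $\langle\mathbf x,\mathbf y\rangle=n\sum_ix_iy_i/p_i^\circ$. By (14) and the convergence of $F_j/K$,
$$\langle\mathbf v_1,\mathbf v_1\rangle=\alpha^2\kappa^2\Big(\frac1\alpha+\frac1K\sum_i\frac1{N_i-\alpha}\Big)\to\alpha,\qquad \langle\mathbf v_1,\mathbf v_2\rangle\to\alpha\kappa,\qquad \langle\mathbf v_2,\mathbf v_2\rangle\to\alpha.\tag{19}$$

**(a)** The entries of $\mathbf v_1$ and $\mathbf v_2$ are uniformly $o(p_i^\circ)$. By Taylor expansion, both $2n\,\mathrm{KL}$ and $\mathcal H$ equal
$$\alpha(Z_n^2-2\kappa Z_n\hat\eta_n+\hat\eta_n^2)+o_P(1).$$
The blocks of size at most $\sqrt{n/K}$ have $\mathbf u$-mass tending to 1 and $\pi_\alpha$-mass tending to 0. Thus (18) gives
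$$\mathrm{TV}(\tilde{\mathbf p},\mathbf p)=\frac{\alpha\sqrt K}{2n}\big(|\kappa Z_n-\hat\eta_n|+|\kappa Z_n|+|\hat\eta_n|+o_P(1)\big).$$
Half the sum of these three absolute values equals their maximum. This proves (a).

**(b)** Suppose $S$ has a density. By continuity of translation in $L^1$, the pair $(\zeta,\sqrt S-\zeta/(2n^{\alpha/2}))$ converges in total variation to the independent pair $(\zeta,\sqrt S)$. Clipping $\zeta$ as above gives $\eta_n\to0$.

Suppose $S$ is discrete. Choose finitely many atoms carrying mass $1-\epsilon$. Rounding to the nearest of them recovers $S$, and hence $\zeta$, from $2\sqrt{Sn^\alpha}-\zeta$ with probability at least $1-\epsilon-o(1)$. Clipping gives $\eta_n\to\zeta$.

**(c)** Factor the likelihood into the law of $K$ and the conditional law given $K$. By Lemma 9 and Theorem 2(a,c), the log-likelihood ratio of $h$ against $0$ is
$$h_1Z_n-h_2\zeta_n-|h|^2/2+o_P(1).$$
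Here we may take $\zeta_n$ to be the statistic $2\sqrt\tau-2\sqrt K$. Under $h=0$, the pair $(Z_n,-\zeta_n)$ is asymptotically standard normal. So the family is locally asymptotically normal with identity information.

By Lemma 9 and (18), the true predictive vector at $h$ is
$$\mathbf p_h=\mathbf p^\circ+h_1\mathbf v_1+(\zeta_n+h_2)\mathbf v_2+o_P(1)$$
in the norm of (19), and $p_{h,i}/p_i^\circ\to1$ uniformly in probability. By contiguity, this also holds under $h$.

Given $\check{\mathbf p}$, project $2\sqrt{\mathbf p^\circ}(\sqrt{\check{\mathbf p}}-\sqrt{\mathbf p^\circ})-\zeta_n\mathbf v_2$ onto the span of $\mathbf v_1,\mathbf v_2$, with products and roots taken entrywise. The coefficients form an estimator $\check h$ of $h$, and
$$\mathcal H(\check{\mathbf p},\mathbf p_h)^{1/2}\ge\big\|(\check h_1-h_1)\mathbf v_1+(\check h_2-h_2)\mathbf v_2\big\|-o_P(1).$$
The local asymptotic minimax theorem [VW, Theorem 3.11.5] bounds the risk of $\check h$, for any bowl-shaped loss, from below by the mean of that loss at a standard normal vector. Apply it to truncations of the limiting quadratic form in (19), and then remove the truncation. The resulting bound is the trace, $2\alpha$.

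Finally, by Le Cam's third lemma, $(Z_n-h_1,\zeta_n+h_2)$ is asymptotically standard normal under $h$. So $\mathcal H(\tilde{\mathbf p},\mathbf p_h)\Rightarrow\alpha(Z^2-2\kappa Z\zeta+\zeta^2)$, which has mean $2\alpha$. ∎
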